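\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A double that is not commensurably coHopfian]{A double of a surface group that is not commensurably coHopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stark and Woodhouse showed that a torsion-free one-ended hyperbolic group can fail to be commensurably coHopfian. We give a simpler proof, by comparing two double covers of the closed surface of genus two. We also give a short proof of their theorem that this failure occurs for every simple surface amalgam.
\end{abstract}

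\maketitle

\section{Introduction}

Among the hyperbolic groups of Gromov~\cite{Gro87}, those with one end admit few embeddings into themselves. Sela~\cite{Sel97} showed that a torsion-free one-ended hyperbolic group is \emph{coHopfian}: each of its injective endomorphisms is onto. More recently, Lazarovich~\cite{Laz23} showed that isomorphic finite-index subgroups of a non-elementary hyperbolic group have equal index.

Call a group $G$ \emph{commensurably coHopfian} if every injective homomorphism from a finite-index subgroup of $G$ into $G$ has finite-index image. Closed hyperbolic manifold groups have this property, by a theorem of Strebel~\cite{Str77}. Whyte~\cite[Q.~1.12]{Bes} asked whether all one-ended hyperbolic groups do, and Stark and Woodhouse~\cite{SW21} showed that they do not. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[Stark--Woodhouse] \label{thm:main}
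Some torsion-free one-ended hyperbolic group fails to be commensurably coHopfian.
\end{thm}

Our example is the double of a genus two surface group $A$ along an element $a$ represented by a nonseparating simple closed curve. The group $A$ has two subgroups $A_1, A_2$ of index two and an isomorphism $A_1 \to A_2$ that takes $a^2$ to $a$. Hence
\[
 A_1 *_{\la a^2 \ra} A_1 \;\cong\; A_2 *_{\la a \ra} A_2 .
\]
In $A *_{\la a \ra} A$, the group on the left has index two and the group on the right has infinite index. By Sela's theorem, index two is the smallest possible.

A \emph{simple surface amalgam} is a space obtained by gluing compact connected surfaces $\Sigma_1, \ldots, \Sigma_k$ to a circle $\gamma$ by homeomorphisms $\partial \Sigma_i \to \gamma$, where $k \geq 3$ and each $\chi(\Sigma_i) < 0$. We do not require the surfaces to be orientable. The same method recovers the general theorem of~\cite{SW21}.

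\begin{thm}[Stark--Woodhouse] \label{thm:intro_ssa}
No simple surface amalgam has a commensurably coHopfian fundamental group.
\end{thm}

\subsection*{Relation to earlier work}

Stark and Woodhouse construct two finite covers of a simple surface amalgam and embed one in the other. Both covers come from Neumann's existence criterion for covers of surfaces with prescribed boundary degrees~\cite[Lemma~3.2]{Neu01}. For Theorem~\ref{thm:main} they use covers of degrees three and four of an amalgam of three one-holed tori. For Theorem~\ref{thm:intro_ssa} they pass to a double cover, solve a system of $k$ linear equations, divide each surface of a further cover into three parts, and attach $2k(k-2)$ more surfaces to obtain the second cover.

Here the second cover is never built. Instead, we replace a closed surface in the amalgam by a finite cover to which $\gamma$ lifts, and the normal form theorem shows that the resulting subgroup has infinite index. Section~\ref{sec:ssa} keeps two ideas from~\cite{SW21}: the finite-index subgroup is obtained by unwrapping the branching curve, and one surface is enlarged using pieces that cover another.

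The isomorphism $A_1 \to A_2$ is not new. Bou-Rabee and Studenmund~\cite[Section~2.2]{BS21} construct isomorphisms taking $a^m$ to $a^n$ by the same argument, in order to find Baumslag--Solitar groups in the abstract commensurator of $A$. To our knowledge, it has not been observed that doubling such an isomorphism answers Whyte's question. The double itself is commensurable to the fundamental group of an amalgam of four one-holed tori, by Stark's classification~\cite{Sta17}, so it is the proof and not the commensurability class that is new. We use no result of~\cite{SW21}, \cite{Neu01}, \cite{BS21} or~\cite{Sta17}.

\subsection{Summary}

Section~\ref{sec:ex} proves Theorem~\ref{thm:main}. Section~\ref{sec:ssa} proves Theorem~\ref{thm:intro_ssa}, and takes only Lemma~\ref{lem:amalgam} from Section~\ref{sec:ex}.

\section{The main example} \label{sec:ex}

A word $g_1 \cdots g_n$ in an amalgamated product $A *_C B$, with $n \geq 1$, is \emph{reduced} if its letters lie alternately in $A - C$ and $B - C$. By the normal form theorem~\cite[Section~I.1.2]{Ser80}, the elements outside $C$ are exactly those represented by reduced words, and such an element determines the coset $g_1 C$ of its first letter. The following standard consequence supplies all of our infinite-index subgroups.

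\begin{lemma} \label{lem:amalgam}
Suppose $C \leq A' \leq A$ and $C \leq B' \leq B$, with $A' \neq A$ and $B \neq C$. Then the natural map $A' *_C B' \to A *_C B$ is injective, and its image has infinite index.
\end{lemma}

\begin{proof}
Reduced words are sent to reduced words, so the map is injective. Choose $x \in A - A'$ and $y \in B - C$. For $n \geq 1$ the word $(xy)^n$ is reduced, and the coset $xC$ misses $A' \cup B'$. Thus no positive power of $xy$ lies in the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the closed orientable surface of genus two, and write
\[
 A = \pi_1(S) = \la a,b,c,d \mid [a,b][c,d] \ra,
\]
where $a$ and $b$ are represented by simple closed curves $\gamma$ and $\beta$ that meet only at the basepoint and cross there. Let $X = S \cup_\gamma S$, and let $G = \pi_1(X) = A *_{\la a \ra} A$.

Consider the two homomorphisms $A \to \Z/2$ that kill every generator except $a$, and every generator except $c$, respectively. Let $A_1$ and $A_2$ be their kernels, and let $S_1$ and $S_2$ be the corresponding double covers of $S$. Both have genus three. Let $\gamma_i \subset S_i$ be the component of the preimage of $\gamma$ through the basepoint, so that $\gamma_1$ represents $a^2$ and $\gamma_2$ represents $a$. Since $b \in A_i$, the curve $\beta$ lifts to a closed curve crossing $\gamma_i$ exactly once. So $\gamma_i$ is nonseparating. By the classification of surfaces (see~\cite[Section~1.3]{FM12}), some homeomorphism $S_1 \to S_2$ takes $\gamma_1$ to $\gamma_2$. Therefore
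\[
 S_1 \cup_{\gamma_1} S_1 \;\cong\; S_2 \cup_{\gamma_2} S_2 .
\]
The space on the left is a double cover of $X$, because $\gamma_1$ is the full preimage of $\gamma$. The space on the right has fundamental group $A_2 *_{\la a \ra} A_2$, which embeds in $G$ with infinite index by Lemma~\ref{lem:amalgam}. Thus $G$ is not commensurably coHopfian.

The remaining properties of $G$ are standard. Give $S$ a hyperbolic metric in which $\gamma$ is a geodesic. Then $X$ is compact and locally CAT$(-1)$ by the gluing theorem~\cite[II.11.6]{BH99}, so $G$ is torsion-free and hyperbolic. If $G$ were not one-ended, it would be a nontrivial free product by Stallings' theorem~\cite{Sta68}. Each copy of $A$, being one-ended, would fix a vertex of the Bass--Serre tree. Edge stabilizers are trivial, so $a$ fixes only one vertex. Both copies of $A$, and hence $G$, would fix this vertex, a contradiction.
\end{proof}

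\section{Every simple surface amalgam fails to be commensurably coHopfian} \label{sec:ssa}

Let $X = \Sigma_1 \cup_\gamma \cdots \cup_\gamma \Sigma_k$ be a simple surface amalgam, and put $m_i = -\chi(\Sigma_i)$. Every homeomorphism of $\partial\Sigma_i$ extends over $\Sigma_i$, so $X$ is determined up to homeomorphism by its list of surfaces. To \emph{add a handle} to a surface is to take its connected sum with a torus. We show that adding handles can produce subgroups of finite index and subgroups of infinite index, and then we make the numbers of handles agree.

\begin{lemma} \label{lem:finite}
Let $n \geq 1$. Adding $nm_i$ handles to $\Sigma_i$ for every $i$ produces a $(2n+1)$-sheeted cover of $X$.
\end{lemma}

\begin{proof}
The group $\pi_1(\Sigma_i)$ has a free basis $x_1, \ldots, x_r$, with $r \geq 2$, in which the boundary is $[x_1,x_2] \cdots [x_{r-1},x_r]$ or $x_1^2 \cdots x_r^2$. Let $x_1$ act on $\Z/(2n+1)$ by $t \mapsto -t$, let $x_2$ act by $t \mapsto t+1$, and let the other generators act trivially. In either case the boundary acts by $t \mapsto t \pm 2$, which is a single cycle. The associated cover of $\Sigma_i$ therefore has connected boundary. Its Euler characteristic is $\chi(\Sigma_i) - 2nm_i$, and since its degree is odd, it is orientable exactly when $\Sigma_i$ is. So it is $\Sigma_i$ with $nm_i$ handles added. These $k$ covers restrict to the same cover of $\gamma$, and so they glue to a cover of $X$.
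\end{proof}

\begin{lemma} \label{lem:infinite}
Let $i \neq j$, and let $h_i$ and $h_j$ be nonnegative multiples of $m_i + m_j$, not both zero. Let $Y$ be obtained from $X$ by adding $h_i$ handles to $\Sigma_i$ and $h_j$ handles to $\Sigma_j$. Then $\pi_1(Y)$ embeds in $\pi_1(X)$ with infinite index.
\end{lemma}

\begin{proof}
Write $X = S \cup_\gamma Z$, where $S$ is the closed surface $\Sigma_i \cup \Sigma_j$ and $Z$ is the union of the other $k - 2 \geq 1$ surfaces. Let $T$ be $S$ if $S$ is orientable, and the orientation double cover of $S$ otherwise. The genus $g$ of $T$ satisfies $g - 1 = (m_i+m_j)/2$ or $g-1 = m_i + m_j$, so $g-1$ divides $h_i$ and $h_j$.

The surface $\Sigma_i$ contains a one-holed torus or a one-holed Klein bottle. Hence its interior contains a two-sided simple closed curve $\alpha$ that some closed curve crosses exactly once. Being two-sided, $\alpha$ lifts to $T$. A lift is nonseparating, since the preimage of the crossing curve crosses it exactly once. As $T$ is orientable, cutting $T$ along this lift gives the annulus $\alpha \times [0,1]$ with $g-1$ handles added.

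Now cut $S$ along $\alpha$ and insert a chain of $h_i/(g-1)$ copies of this piece, always gluing a left side of $\alpha$ to a right side by the identity of $\alpha$. This adds $h_i$ handles to $\Sigma_i$. Add $h_j$ handles to $\Sigma_j$ in the same way, and call the resulting closed connected surface $S'$. Thus $Y \cong S' \cup_\gamma Z$.

The maps from the pieces to $S$ fit together to a local homeomorphism $S' \to S$. This is a covering of degree greater than one, and it is the identity on the original copy of $\gamma$. So $\pi_1(S')$ is a proper subgroup of $\pi_1(S)$ containing $\pi_1(\gamma)$. Apply Lemma~\ref{lem:amalgam} with $A = \pi_1(S)$, $A' = \pi_1(S')$, $B = B' = \pi_1(Z)$ and $C = \pi_1(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro_ssa}]
Let $n = \prod_{i<k} (m_i + m_k)$, and let $X'$ be obtained from $X$ by adding $nm_i$ handles to each $\Sigma_i$. By Lemma~\ref{lem:finite}, the group $\pi_1(X')$ embeds in $\pi_1(X)$ with finite index.

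Add the same handles in $k-1$ steps. For $i = 1, \ldots, k-2$, step $i$ adds $nm_i$ handles to $\Sigma_i$ and none to $\Sigma_k$. Step $k-1$ adds the handles to both $\Sigma_{k-1}$ and $\Sigma_k$. For every $i<k$, the surfaces $\Sigma_i$ and $\Sigma_k$ are unchanged before step $i$, and $m_i + m_k$ divides $n$. So Lemma~\ref{lem:infinite} applies to this pair at step $i$. Composing the $k-1$ embeddings shows that $\pi_1(X')$ also embeds in $\pi_1(X)$ with infinite index.
\end{proof}

\begin{remark}
As in~\cite{SW21}, the embeddings are quasi-isometric. Give the surfaces hyperbolic metrics in which $\gamma$ is a geodesic of length one. The maps $S_2 \cup_{\gamma_2} S_2 \to S \cup_\gamma S$ and $S' \cup_\gamma Z \to S \cup_\gamma Z$ are locally isometric embeddings for the pulled-back metrics. They therefore lift to isometric embeddings of universal covers~\cite[II.4.14]{BH99}. Hence each group in this paper has a quasi-isometric embedding into itself that is not a quasi-isometry.
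\end{remark}

\begin{thebibliography}{Neu01}

\bibitem[Bes]{Bes}
M.~Bestvina, \emph{Questions in geometric group theory}, online problem list.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BS21]{BS21}
K.~Bou-Rabee and D.~Studenmund, \emph{Abstract commensurators of surface groups}, J. Topol. Anal. \textbf{13} (2021); arXiv:1810.11909.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Gro87]{Gro87}
M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem[Laz23]{Laz23}
N.~Lazarovich, \emph{Finite index rigidity of hyperbolic groups}, arXiv:2302.04484.

\bibitem[Neu01]{Neu01}
W.~D. Neumann, \emph{Immersed and virtually embedded $\pi_1$-injective surfaces in graph-manifolds}, Algebr. Geom. Topol. \textbf{1} (2001), 411--426.

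\bibitem[Sel97]{Sel97}
Z.~Sela, \emph{Structure and rigidity in (Gromov) hyperbolic groups and discrete groups in rank $1$ Lie groups II}, Geom. Funct. Anal. \textbf{7} (1997), 561--593.

\bibitem[Ser80]{Ser80}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sta68]{Sta68}
J.~R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. (2) \textbf{88} (1968), 312--334.

\bibitem[Sta17]{Sta17}
E.~Stark, \emph{Abstract commensurability and quasi-isometry classification of hyperbolic surface group amalgams}, Geom. Dedicata \textbf{186} (2017), 39--74.

\bibitem[Str77]{Str77}
R.~Strebel, \emph{A remark on subgroups of infinite index in Poincar\'e duality groups}, Comment. Math. Helv. \textbf{52} (1977), 317--324.

\bibitem[SW21]{SW21}
E.~Stark and D.~J. Woodhouse, \emph{Hyperbolic groups that are not commensurably co-Hopfian}, Int. Math. Res. Not. IMRN (2021), no.~1, 579--595; arXiv:1812.07799.

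\end{thebibliography}

\end{document}
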